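\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Cianchi--Maz'ya bounds\\ for eigenfunctions of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Cianchi and Maz'ya found sharp isocapacitary and isoperimetric conditions under which the eigenfunctions of the Laplacian on a manifold of finite volume lie in every $L^q$, or in $L^\infty$. We derive both bounds, with explicit constants, from one truncation and a maximum argument for a numerical sequence. A short proof of the sharpness of the conditions is also given.
\end{abstract}

\section{Introduction}

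Let $M$ be a connected $n$-dimensional Riemannian manifold of finite volume $V$, not necessarily compact or complete. An eigenfunction of the Laplacian with eigenvalue $\gamma$ is a nonzero function $u\in W^{1,2}(M)$ such that
\begin{equation}\label{weak}
\int_M\langle\nabla u,\nabla v\rangle=\gamma\int_M uv
\qquad\text{for all } v\in W^{1,2}(M).
\end{equation}
The choice $v=u$ shows that $\gamma\ge0$. The Neumann problem in any domain of finite volume in $\mathbb R^n$ is a special case.

Without compactness, $u$ may fail to belong to $L^q(M)$ for $q>2$. Cianchi and Maz'ya \cite{CM1} showed that its integrability is governed by the isocapacitary function $\nu_M$ of $M$. If $s/\nu_M(s)\to0$ as $s\to 0$, then $u\in L^q(M)$ for all $q<\infty$. If $1/\nu_M$ is integrable at $0$, then $u$ is bounded. Our purpose is to give an elementary proof of these results.

The proof in \cite{CM1} derives an integral equation for the signed rearrangement of $u$. This requires the absolute continuity of the rearrangement and the coarea formula. The integral operator is then estimated through a formula for capacity in terms of level surfaces, and through weighted Hardy inequalities. Finally, the equation is inverted in two Lebesgue spaces, and the two solutions are identified. Barletta, Cianchi and Maz'ya \cite{BCM} later extended the results to the $p$-Laplacian. We make no step-by-step comparison with that paper, but our argument also applies to its equation, at no extra length (Remark \ref{plap}).

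Parts of the results can be reached in other ways. Bonorino, Klaser and Telichevesky \cite{BKT} proved an $L^\infty$ bound on complete manifolds of any volume under an isoperimetric condition. They use comparison with the torsion function, an exhaustion, and a uniqueness lemma. Membership in $L^q(M)$ for $q<\infty$ can be obtained by combining the criterion of \cite{CM2} for the compactness of $W^{1,2}(M)\to L^2(M)$ with the $L^q$ spectral theory of compact Markov semigroups \cite[Section 1.6]{Da}.

We use none of these tools. Let $t_k$ be the height which $|u|$ exceeds on a set of measure $4^{-k}\varepsilon$. Testing \eqref{weak} with the truncation of $u$ between $t_{k-1}$ and $t_k$ bounds $t_k-t_{k-1}$ by a weighted sum of the $t_j$ with $j\ge k$. The difficulty is that this sum involves the higher levels, which are not yet under control. It disappears at an index where $3^{-j}t_j$ is largest, and such an index exists because $u\in L^2(M)$. The outcome is a bound for each ratio $t_k/t_{k-1}$, and both theorems follow on multiplying these bounds. Besides the definition of $\nu_M$, only the chain rule for truncations and Chebyshev's inequality are needed.

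Truncation between two levels goes back to De Giorgi, Stampacchia and Maz'ya (see \cite{Ma,St}). It is also the starting point of \cite{CM1}, where the distance between the levels is sent to zero. Estimates for oscillations of a rearrangement, in place of its derivative, are familiar from the theory of Sobolev inequalities \cite{MM}, and sums of increments of levels from potential estimates \cite{KM}. Passing to a maximum point of a weighted quantity is a standard device as well. The contribution of this note is their combination in Proposition \ref{key}.

The results are stated in Section \ref{main}, and Section \ref{back} contains the definitions. The bounds are proved in Sections \ref{lq} and \ref{linf}. Section \ref{rev}, which is not needed for the bounds, deals with sharpness.

\section{Main results}\label{main}

The theorems below are those of \cite{CM1}, and are numbered as in its arXiv version. The principal ones are Theorems \ref{A} and \ref{B}, which we state with numerical constants. We write $\|\cdot\|_q$ for the norm in $L^q(M)$. The notation $f\approx g$ means that $c_1g(c_1s)\le f(s)\le c_2g(c_2s)$ for small $s>0$, with positive constants $c_1,c_2$.

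\subsection{Estimates via the isocapacitary function}

For $0<\varepsilon\le V/2$, set
\[
\Theta(\varepsilon)=\sup_{0<s<\varepsilon}\frac{s}{\nu_M(s)},
\qquad
\Xi(\varepsilon)=\int_0^\varepsilon\frac{ds}{\nu_M(s)}.
\]

\begin{theorem}\label{A}{\bf [$L^q$ bounds via $\nu_M$]}
Suppose that
\begin{equation}\label{hA}
\lim_{s\to0}\frac{s}{\nu_M(s)}=0.
\end{equation}
Let $2<q<\infty$, and let $u$ be an eigenfunction with eigenvalue $\gamma$. Then
\begin{equation}\label{cA}
\|u\|_q\le 5^{1/q}\,\varepsilon^{\frac1q-\frac12}\,\|u\|_2
\end{equation}
for every $\varepsilon\in(0,V/2]$ such that $32q\gamma\,\Theta(\varepsilon)\le1$.
\end{theorem}

\begin{theorem}\label{As}{\bf [Sharpness of \eqref{hA}]}
Given $n\ge2$ and $2<q\le\infty$, some $n$-dimensional manifold with $\nu_M(s)\approx s$ carries an eigenfunction outside $L^q(M)$.
\end{theorem}

\begin{theorem}\label{B}{\bf [Boundedness via $\nu_M$]}
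Suppose that
\begin{equation}\label{hB}
\int_0\frac{ds}{\nu_M(s)}<\infty.
\end{equation}
Let $u$ be an eigenfunction with eigenvalue $\gamma$. Then
\begin{equation}\label{cB}
\|u\|_\infty\le 3\,\varepsilon^{-1/2}\,\|u\|_2
\end{equation}
for every $\varepsilon\in(0,V/2]$ such that $32\gamma\,\Xi(\varepsilon)\le1$.
\end{theorem}

In Theorems \ref{A} and \ref{B}, every sufficiently small $\varepsilon$ is admissible. Hence $\|u\|_q\le C(\nu_M,q,\gamma)\|u\|_2$ and $\|u\|_\infty\le C(\nu_M,\gamma)\|u\|_2$, respectively. The choices $\varepsilon=\Theta^{-1}(1/(32q\gamma))$ and $\varepsilon=\Xi^{-1}(1/(32\gamma))$, with generalized left-continuous inverses, give the dependence on $\gamma$ found in \cite[Propositions 5.1 and 6.1]{CM1}.

\begin{theorem}\label{Bs}{\bf [Sharpness of \eqref{hB}]}
Let $n\ge2$, and let $\nu:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\lim_{s\to0}s/\nu(s)=0$ and $\int_0ds/\nu(s)=\infty$. Suppose that $\nu(2s)\le C\nu(s)$ near $0$, and that $\nu(s)/s^\alpha\approx$ a non-decreasing function for some positive $\alpha\ge\frac{n-2}{n}$. Then some $n$-dimensional manifold with $\nu_M\approx\nu$ carries an unbounded eigenfunction.
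\end{theorem}

\subsection{Estimates via the isoperimetric function}

Each of the above statements has a counterpart for the isoperimetric function $\lambda_M$.

\begin{theorem}\label{C}{\bf [$L^q$ bounds via $\lambda_M$]}
If $\lim_{s\to0}s/\lambda_M(s)=0$ and $2<q<\infty$, then every eigenfunction $u$ with eigenvalue $\gamma$ satisfies $\|u\|_q\le C(\lambda_M,q,\gamma)\|u\|_2$.
\end{theorem}

\begin{theorem}\label{Cs}{\bf [Sharpness of Theorem \ref{C}]}
Given $n\ge2$ and $2<q\le\infty$, some $n$-dimensional manifold with $\lambda_M(s)\approx s$ carries an eigenfunction outside $L^q(M)$.
\end{theorem}

\begin{theorem}\label{D}{\bf [Boundedness via $\lambda_M$]}
If $\int_0 s\,\lambda_M(s)^{-2}ds<\infty$, then every eigenfunction $u$ with eigenvalue $\gamma$ satisfies $\|u\|_\infty\le C(\lambda_M,\gamma)\|u\|_2$.
\end{theorem}

\begin{theorem}\label{Ds}{\bf [Sharpness of Theorem \ref{D}]}
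Let $n\ge2$, and let $\lambda:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\lim_{s\to0}s/\lambda(s)=0$ and $\int_0s\,\lambda(s)^{-2}ds=\infty$. Suppose that $\lambda(s)\le Cs^{(n-1)/n}$ near $0$. Then some $n$-dimensional manifold with $\lambda_M\approx\lambda$ carries an unbounded eigenfunction.
\end{theorem}

In \cite{CM1} it is assumed that $\lambda(s)/s^{(n-1)/n}\approx$ a non-decreasing function, which implies our last hypothesis on $\lambda$.

\section{Background and preliminaries}\label{back}

We denote by $|E|$ the volume, and by $P(E)$ the perimeter, of a measurable set $E\subset M$. For $E\subset G\subset M$, the capacity $C(E,G)$ is the infimum of $\int_M|\nabla w|^2$ over those $w\in W^{1,2}(M)$ whose precise representative is at least $1$ quasi everywhere in $E$, and at most $0$ quasi everywhere outside $G$. For $0<s\le V/2$, one defines
\begin{align*}
\nu_M(s)&=\inf\{C(E,G): E\subset G,\ s\le|E|\le|G|\le V/2\},\\
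\lambda_M(s)&=\inf\{P(E): s\le|E|\le V/2\}.
\end{align*}
Both functions are non-decreasing. Passing to the left-continuous representative of $\nu_M$, as in \cite{CM1}, changes neither $\Theta$ nor $\Xi$. The choice $E=\{w\ge1\}$, $G=\{w>0\}$ shows that, for $w\in W^{1,2}(M)$,
\begin{equation}\label{cap}
\nu_M(s)\le\int_M|\nabla w|^2
\qquad\text{if } |\{w\ge1\}|\ge s \text{ and } |\{w>0\}|\le V/2.
\end{equation}

For $u\in L^2(M)$ and $0<s<V$, let $u^*(s)=\inf\{t\ge0:|\{|u|>t\}|\le s\}$. The function $u^*$ is non-increasing. By the continuity of the measure along monotone sequences of sets,
\begin{equation}\label{quant}
|\{|u|>u^*(s)\}|\le s\le|\{|u|\ge u^*(s)\}|.
\end{equation}
The second inequality implies that
\begin{equation}\label{cheb}
u^*(s)\le s^{-1/2}\|u\|_2.
\end{equation}
Nothing else is needed for Theorems \ref{A} and \ref{B}.

To pass from $\nu_M$ to $\lambda_M$ we use Maz'ya's inequality \cite{Ma}: if $0<s<V/2$ and $\lambda_M(s)>0$, then
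\begin{equation}\label{lamnu}
\frac1{\nu_M(s)}\le\int_s^{V/2}\frac{dr}{\lambda_M(r)^2}.
\end{equation}
Here is a proof, for completeness. Let $w$ compete in the definition of $\nu_M(s)$. By truncation, we may assume that $0\le w\le1$. Take a partition $s=r_0<\dots<r_N=V/2$, and set $\tau_0=1$ and $\tau_i=w^*(r_i)$ for $i\ge1$, so that $\tau_N=0$. By \eqref{quant}, the set $L_i=\{\tau_{i+1}<w<\tau_i\}$ has measure at most $r_{i+1}-r_i$, and $r_i\le|\{w>t\}|\le V/2$ for $\tau_{i+1}<t<\tau_i$. The coarea formula and the Cauchy--Schwarz inequality give
\[
1=\sum_i(\tau_i-\tau_{i+1})\le\sum_i\frac1{\lambda_M(r_i)}\int_{L_i}|\nabla w|
\le\Big(\sum_i\frac{r_{i+1}-r_i}{\lambda_M(r_i)^2}\Big)^{1/2}\|\nabla w\|_2 .
\]
Refining the partition yields \eqref{lamnu}.

\section{$L^q$ bounds for eigenfunctions}\label{lq}

Given an eigenfunction $u$ with eigenvalue $\gamma$, and $\varepsilon\in(0,V/2]$, set
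\[
s_k=4^{-k}\varepsilon,\qquad t_k=u^*(s_k),\qquad
\theta_k=\frac{16\gamma s_k}{\nu_M(s_k)},\qquad K=\varepsilon^{-1/2}\|u\|_2 .
\]
The sequence $(t_k)_{k\ge0}$ is non-decreasing, and $0\le t_k\le2^kK$ by \eqref{cheb}. Moreover, by \eqref{quant},
\begin{equation}\label{layers}
|\{t_{j-1}<|u|\le t_j\}|\le s_{j-1}\quad\text{for } j\ge1,
\qquad\text{and}\qquad |u|\le\sup_j t_j\quad\text{a.e.}
\end{equation}
Both principal theorems rest on the following estimate.

\begin{proposition}\label{key}
If \eqref{hA} holds and $32\gamma\,\Theta(\varepsilon)\le1$, then
\begin{equation}\label{ratio}
t_k\le4^{\theta_k}\,t_{k-1}\qquad\text{for every } k\ge1.
\end{equation}
\end{proposition}

\begin{proof}
By assumption, $\nu_M(s_k)>0$ and $\theta_k\le1/2$ for $k\ge1$.

\smallskip\noindent
{\bf Step 1.} We show that
\begin{equation}\label{incr}
t_k-t_{k-1}\le\frac{\gamma}{\nu_M(s_k)}\sum_{j\ge k}s_{j-1}t_j
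\qquad\text{for } k\ge1.
\end{equation}
We may assume that $d=t_k-t_{k-1}$ is positive. The truncation
\[
v=\operatorname{sign}(u)\,\min\{(|u|-t_{k-1})_+,\,d\}
\]
belongs to $W^{1,2}(M)$, and $\langle\nabla u,\nabla v\rangle=|\nabla v|^2$ a.e. By \eqref{quant}, inequality \eqref{cap} applies to $w=|v|/d$ with $s=s_k$. Together with \eqref{weak} and \eqref{layers}, it gives
\[
d^2\,\nu_M(s_k)\le\int_M|\nabla v|^2=\gamma\int_M uv
\le\gamma d\int_{\{|u|>t_{k-1}\}}|u|
\le\gamma d\sum_{j\ge k}s_{j-1}t_j ,
\]
which is \eqref{incr}.

\smallskip\noindent
{\bf Step 2.} Fix $k\ge1$. Since $0\le t_j\le2^jK$, the sequence $3^{-j}t_j$ attains its maximum over $j\ge k$. Let $m\ge k$ be the first index where it does so. Then $t_j\le3^{j-m}t_m$ for $j\ge m$, and \eqref{incr} yields
\[
t_m-t_{m-1}\le\frac{4\gamma s_m t_m}{\nu_M(s_m)}\sum_{i\ge0}\Big(\frac34\Big)^i=\theta_mt_m .
\]
In particular $t_{m-1}\ge t_m/2$, and so $3^{-(m-1)}t_{m-1}\ge3^{-m}t_m$. By the choice of $m$, this forces $m=k$. Therefore $t_{k-1}\ge(1-\theta_k)t_k$. Since $1-\theta\ge4^{-\theta}$ for $0\le\theta\le1/2$, by convexity, \eqref{ratio} follows.
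\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Here $\theta_k\le1/(2q)$ for $k\ge1$, so \eqref{ratio} gives $t_k^q\le2^kt_0^q\le2^kK^q$. By \eqref{layers},
\[
\int_M|u|^q\le t_0^{q-2}\|u\|_2^2+\sum_{k\ge1}s_{k-1}t_k^q
\le\varepsilon K^q\Big(1+4\sum_{k\ge1}2^{-k}\Big)=5\varepsilon K^q .
\]
This is \eqref{cA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $0<\varepsilon\le\delta\le V/2$, splitting the integral in \eqref{lamnu} at $\delta$ gives
\[
\Theta(\varepsilon)\le\sup_{0<r<\delta}\frac{r^2}{\lambda_M(r)^2}+\frac{\varepsilon V}{2\lambda_M(\delta)^2}.
\]
The right-hand side is made arbitrarily small by choosing first $\delta$ and then $\varepsilon$. Thus Theorem \ref{A} applies, with $\varepsilon$ depending only on $\lambda_M$, $q$ and $\gamma$.
\end{proof}

\section{Boundedness of eigenfunctions}\label{linf}

We keep the notation of Section \ref{lq}.

\begin{proof}[Proof of Theorem \ref{B}]
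Since $\nu_M$ is non-decreasing, $\Theta\le\Xi$. Hence \eqref{hA} holds, and Proposition \ref{key} applies. For the same reason,
\[
\sum_{k\ge1}\theta_k\le16\gamma\sum_{k\ge1}\frac43\int_{s_{k+1}}^{s_k}\frac{ds}{\nu_M(s)}
\le\frac{64}3\,\gamma\,\Xi(\varepsilon)\le\frac23 .
\]
By \eqref{layers} and \eqref{ratio}, $\|u\|_\infty\le\sup_kt_k\le4^{2/3}t_0\le3K$. This is \eqref{cB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By \eqref{lamnu} and Fubini's theorem,
\[
\Xi(\varepsilon)\le\int_0^{V/2}\frac{\min\{r,\varepsilon\}}{\lambda_M(r)^2}\,dr .
\]
The right-hand side tends to $0$ with $\varepsilon$, by dominated convergence. Thus Theorem \ref{B} applies, with $\varepsilon$ depending only on $\lambda_M$ and $\gamma$.
\end{proof}

\begin{remark}\label{plap}
The linearity of the equation plays no role. Let $1<p<\infty$, and let $u\in W^{1,p}(M)$ satisfy $\int_M|\nabla u|^{p-2}\langle\nabla u,\nabla v\rangle=\gamma\int_M|u|^{p-2}uv$ for all $v\in W^{1,p}(M)$. Define $\nu_{M,p}$ as $\nu_M$, with exponent $p$ in place of $2$, and take $s_k=4^{-pk}\varepsilon$. Then $t_k\le4^k\varepsilon^{-1/p}\|u\|_p$, and Step 1 becomes
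\[
(t_k-t_{k-1})^{p-1}\le\frac{\gamma}{\nu_{M,p}(s_k)}\sum_{j\ge k}s_{j-1}t_j^{p-1}.
\]
Step 2, with $4\cdot2^{1/(p-1)}$ in place of $3$, gives \eqref{ratio} with $\theta_k=(2\cdot4^p\gamma s_k/\nu_{M,p}(s_k))^{1/(p-1)}$, provided that these numbers are at most $1/2$. Taking $\varepsilon$ small and summing as above, we obtain $\|u\|_q\le C\|u\|_p$ for $p<q<\infty$ if $s/\nu_{M,p}(s)\to0$, and for $q=\infty$ if $\int_0(s/\nu_{M,p}(s))^{1/(p-1)}\,ds/s<\infty$.
\end{remark}

\section{Manifolds of revolution}\label{rev}

The four sharpness theorems come from one construction. We prescribe the eigenfunction and solve for the metric, an idea taken from the proof of \cite[Theorem 2.2]{CM1}. With volume as a coordinate, the solution is explicit.

Let $n\ge2$, set $\kappa=1/(n-1)$, and let $d\omega^2$ be the round metric of total volume $1$ on $\mathbb S^{n-1}$. Given a smooth function $A>0$ on $(0,2)$ with $A(2-r)=A(r)$, we equip $M=(0,2)\times\mathbb S^{n-1}$ with the metric $A(r)^{-2}dr^2+A(r)^{2\kappa}d\omega^2$. The volume measure is then the product measure, $V=2$, and
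\begin{equation}\label{grad}
|\nabla v|^2=A^2v_r^2+A^{-2\kappa}|\nabla_\omega v|^2 .
\end{equation}
Below, $c$ and $C$ are positive constants depending only on $n$ and on the given profiles.

\begin{proposition}\label{geom}
Let $\lambda:(0,1]\to(0,\infty)$ be non-decreasing, with $\lambda(s)\le Cs^{(n-1)/n}$. If $c\lambda\le A\le C\lambda$ on $(0,1]$, then
\begin{gather}
c\lambda(s/4)\le\lambda_M(s)\le C\lambda(s)\qquad\text{for } 0<s\le1,\label{g1}\\
c\Big(\int_s^1\frac{dr}{\lambda(r/4)^2}\Big)^{-1}\le\nu_M(s)\le C\,\frac{\lambda(2s)^2}{s}\qquad\text{for } 0<s\le\tfrac12.\label{g2}
\end{gather}
\end{proposition}

\begin{proof}
The set $\{r<s\}$ has volume $s$ and perimeter $A(s)$, whence the upper bound in \eqref{g1}. The upper bound in \eqref{g2} follows from \eqref{cap} with $w=\min\{1,(2-r/s)_+\}$. In view of \eqref{lamnu}, only the lower bound in \eqref{g1} remains.

Let $E$ have volume $\tau\in[s,1]$ and finite perimeter $P$, and let $m(r)\in[0,1]$ be the measure of its slice in $\mathbb S^{n-1}$ at $r$. Then $m$ is locally of bounded variation, and we take it right-continuous. Moreover,
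\begin{equation}\label{slice}
\int_0^2A\,|dm|\le P,\qquad
\int_0^2A^{-\kappa}\min\{m,1-m\}^{1-\kappa}\,dr\le CP,
\end{equation}
where $0^0=0$. Indeed, \eqref{grad} gives $A|v_r|\le|\nabla v|$ and $A^{-\kappa}|\nabla_\omega v|\le|\nabla v|$. Integrate these inequalities for smooth functions $v\to\chi_E$ in $L^1(M)$ with $\int_M|\nabla v|\to P$. By the lower semicontinuity of the total variation and Fatou's lemma, \eqref{slice} follows, since a slice has perimeter at least $c\min\{m,1-m\}^{1-\kappa}$ by the isoperimetric inequality on $\mathbb S^{n-1}$.

Let $I=[\tau/4,2-\tau/4]$. Since $I$ has length at least $3/2$, we have $m\le2/3$ somewhere in $I$. If also $m>3/4$ somewhere in $I$, the first inequality in \eqref{slice} gives $P\ge c\lambda(\tau/4)$, as required.

Otherwise $1-m\ge m/3$ on $I$, and hence $\int_IA^{-\kappa}m^{1-\kappa}dr\le CP$. As $m\le m^{1-\kappa}$, it follows that $m\le CP$ somewhere in $[1/2,3/2]$. The first inequality in \eqref{slice} then gives $m(1)\le CP$. Since $A(r)\le CA(\rho)$ for $\rho$ between $r$ and $1$, it also gives $A(r)m(r)\le A(r)m(1)+CP\le CP$ for every $r$. Therefore
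\[
\frac\tau2\le\int_Im\,dr=\int_I(Am)^\kappa A^{-\kappa}m^{1-\kappa}\,dr\le CP^{1+\kappa},
\]
and $P\ge c\tau^{(n-1)/n}\ge c\lambda(\tau)\ge c\lambda(s/4)$.
\end{proof}

\begin{proposition}\label{eig}
Let $\lambda$ be as in Proposition \ref{geom}, and smooth. Suppose that $r^2/\lambda(r)^2\le\beta<1/2$ on $(0,a]$, where $0<a<1$. Then there is a function $A$ as in Proposition \ref{geom} such that $M$ carries an eigenfunction which, for $r\le a$, equals
\[
f(r)=\exp\int_r^a\frac{\rho\,d\rho}{\lambda(\rho)^2}.
\]
\end{proposition}

\begin{proof}
Extend $f$ from $(0,a]$ to a smooth function on $(0,2)$ with $f'<0$ and $f(2-r)=-f(r)$. For $\rho\le r\le a$ we have $f(r)\le f(\rho)\le(r/\rho)^\beta f(r)$. Hence $f\in L^2(0,2)$, and $F(r)=\int_0^rf$ satisfies $rf(r)\le F(r)\le2rf(r)$ for $r\le a$. Both $F$ and $-f'$ are positive on $(0,2)$ and symmetric about $1$. Set
\[
A=(-F/f')^{1/2}.
\]
Then $\lambda^2\le A^2\le2\lambda^2$ on $(0,a]$, and so $c\lambda\le A\le C\lambda$ on $(0,1]$.

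Let $g\in L^2(0,2)$ be locally absolutely continuous. Then $\delta\,(g(\delta)^2+g(2-\delta)^2)\to0$ along some sequence $\delta\to0$. Also, $F(\delta)=F(2-\delta)\le C\delta^{1/2}$. Along that sequence, integration by parts gives
\[
\int_\delta^{2-\delta}A^2f'g'\,dr=-\int_\delta^{2-\delta}Fg'\,dr\longrightarrow\int_0^2fg\,dr .
\]
With $g=f$, this shows that $u(r,\omega)=f(r)$ belongs to $W^{1,2}(M)$. With $g$ equal to the spherical mean of $v\in W^{1,2}(M)$, it gives \eqref{weak} with $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{As} and \ref{Cs}]
We may assume that $q<\infty$. Take $\lambda(s)=\sqrt q\,s$ and $\beta=1/q$ in Proposition \ref{eig}. Then $f(r)=(a/r)^{1/q}$ is not in $L^q(0,a)$. By \eqref{g1} and \eqref{g2}, $\lambda_M(s)\approx s$ and $\nu_M(s)\approx s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ds}]
Replace $\lambda(s)$ by $\int\lambda(ts)\eta(t)\,dt$, where $\eta$ is a smooth probability density supported in $(1/2,1)$. The new function is smooth and non-decreasing, and lies between $\lambda(s/2)$ and $\lambda(s)$. It is thus equivalent to $\lambda$ and satisfies the same hypotheses. Proposition \ref{eig} applies for small $a$, and $f$ is unbounded because $\int_0s\,\lambda(s)^{-2}ds=\infty$. By \eqref{g1}, $\lambda_M\approx\lambda$.
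\end{proof}

\begin{proof}[Proof of Theorem \ref{Bs}]
By the doubling condition, a fixed dilation of the variable changes $\nu$ near $0$ by a bounded factor. The hypothesis on $\nu(s)/s^\alpha$ therefore gives
\[
\nu(s)\le C(s/r)^\alpha\nu(r)\qquad\text{for } 0<s\le r\le1.
\]
In particular, $\nu(s)\le Cs^{(n-2)/n}$ on $(0,1]$, so $\lambda(s)=\sqrt{s\nu(s)}$ satisfies the hypotheses of Theorem \ref{Ds}. The manifold just constructed carries an unbounded eigenfunction. By \eqref{g2} and the doubling condition, it satisfies
\[
\frac c{\nu(s)}\le\frac1{\nu_M(s)}\le C\int_s^1\frac{dr}{r\nu(r)}
\le\frac C{\nu(s)}\int_s^1\Big(\frac sr\Big)^\alpha\frac{dr}r\le\frac C{\nu(s)}
\]
for small $s$. Hence $\nu_M\approx\nu$.
\end{proof}

\end{document}
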